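\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\Lang}{\mathsf{L}}
\newcommand{\suf}{\operatorname{suf}}
\newcommand{\Sep}{\operatorname{Sep}}
\newcommand{\ST}{\mathbf{ST}}
\newcommand{\Len}{\mathbf{Len}}
\newcommand{\LI}{\mathbf{LI}}
\newcommand{\BLI}{\mathbf{BLI}}
\newcommand{\eps}{\varepsilon}
\newcommand{\emk}{{\dashv}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\Thetainf}{\Theta^{\infty}}

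\title{Visibly Pushdown Languages in the\\ Fixed-Size Sliding Window Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the memory needed to decide, after each symbol of a stream, whether the last $n$ symbols form a word of a fixed language. For regular languages the optimal deterministic space is known to be constant, logarithmic or linear in $n$. We prove this trichotomy for all visibly pushdown languages, answering a question of Ganardi, Hucke, Lohrey, Mamouras and Starikovskaya. More precisely, on each residue class of a suitable modulus, the optimal number of memory states is either exponential in $n$ or eventually equal to a polynomial in $n$, and the classification is computable. We characterize the visibly pushdown languages of logarithmic space complexity and show that they are the same for fixed-size and for variable-size windows. Finally, we give a deterministic one-counter language of space complexity $\Theta(\sqrt n\log n)$.
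\end{abstract}

\section{Introduction}

\subsection{The sliding window model}

A sliding window algorithm reads a stream one symbol at a time. After each symbol it answers a question about the most recent part of the stream, called the \emph{window}. In the \emph{fixed-size model} of Datar et al.~\cite{DGIM} the window consists of the last $n$ symbols. In the \emph{variable-size model} the stream also contains pop operations, which delete the oldest symbol of the window. Storing the window takes $O(n)$ bits, and one would like to know when fewer suffice.

We consider the question whether the window belongs to a fixed language $L$. Let $\F_L(n)$ and $\V_L(n)$ be the optimal number of bits used by a deterministic algorithm in the fixed-size and in the variable-size model. Ganardi, Hucke, Lohrey, Mamouras and Starikovskaya~\cite{GHLMS} prove that for regular $L$ both functions are constant, logarithmic or linear, and they characterize the three classes.

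The natural next class is that of \emph{visibly pushdown languages}~\cite{AM}. These are accepted by pushdown automata in which the input letter determines the stack operation, and they model nested data such as XML documents and traces of recursive programs. Ganardi~\cite{Gan} proved the trichotomy for $\V_L$ when $L$ is visibly pushdown. He left open the fixed-size model and a characterization of the logarithmic class. The fixed-size question is posed again in~\cite[Section~1.3.4]{GHLMS}.

The obstacle is that a fixed-size algorithm has to know much less than a variable-size one. For the suffix of length $i$ of the window, only continuations of length exactly $n-i$ matter. For two states of a finite automaton, the lengths of the continuations that tell them apart follow one of finitely many ultimately periodic patterns. For two configurations of a pushdown automaton these lengths depend on the stacks, and there may be just one such length.

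\begin{example}\label{ex:intro}
Let $\Sigma=\{a,b\}$, where $a$ is an opening and $b$ a closing bracket.
\begin{enumerate}[label=(\roman*)]
\item Let $L=\{a^kb^k\mid k\ge 0\}$. No word of $L$ contains $ba$, so an algorithm only needs the window size and the longest suffix of the window in $a^*b^*$. This takes $O(\log n)$ bits. It may pretend that all earlier symbols are $b$'s, that is, that the window lies in $b^*a^*b^*$. For odd $n$ we have $\F_L(n)=0$.
\item Let $L$ be the set of words in which some $a$ is not closed. Appending $b$'s reveals the number of unclosed $a$'s in a word. By popping and then appending $b$'s one can therefore distinguish any two windows in $\{aa,ab\}^m$. Hence $\V_L(n)=\Theta(n)$.
\end{enumerate}
\end{example}

\subsection{Results}

As in~\cite{GHLMS}, we write $f(n)=\Thetainf(g(n))$ if $f(n)=O(g(n))$ and $f(n)\ge c\,g(n)$ for some $c>0$ and infinitely many $n$. Logarithms have base two, and $2^{\F_L(n)}$ is the number of memory states of an optimal algorithm. Our main result is the following.

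\begin{theorem}\label{thm:main}
Let $L$ be a visibly pushdown language. There is a number $P\ge1$ such that for each $0\le r<P$ one of the following holds on the window sizes $n\equiv r\pmod P$:
\begin{enumerate}[label=(\roman*)]
\item $\F_L(n)=\Theta(n)$.
\item There is a polynomial $p_r$ with $2^{\F_L(n)}=p_r(n)$ for all large $n$. Thus $\F_L(n)=d_r\log n+O(1)$ for the integer $d_r=\deg p_r\ge0$.
\end{enumerate}
Given an automaton for $L$, one can compute $P$, decide for each $r$ which case holds, and compute the polynomials $p_r$. In particular, $\F_L(n)$ is $O(1)$, $\Thetainf(\log n)$ or $\Thetainf(n)$.
\end{theorem}

This extends the fixed-size trichotomy of~\cite{GHLMS} from regular to visibly pushdown languages. It is also sharper in two respects: the lower bounds hold for all large window sizes in a residue class, and in the sublinear case the number of states is determined exactly. For regular languages we determine $\F_L(n)$ up to an additive constant in the linear case as well (Proposition~\ref{prop:regular}).

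To describe the space classes we need some notation. The \emph{residual} of a word $u$ is $u^{-1}L=\{z\mid uz\in L\}$. We write $w\approx_L w'$ if $|w|=|w'|$ and, for every $i$, the suffixes of length $i$ of $w$ and $w'$ have the same residual. We say that $L$ has \emph{bounded normal forms} if there are words $y_1,\dots,y_k$ such that every word is $\approx_L$-equivalent to a word in $y_1^*\cdots y_k^*$. Example~\ref{ex:intro}(i) has this property. We use the following classes:
\begin{itemize}
\item $\ST$ consists of the Boolean combinations of languages $\Sigma^*w$ with $w\in\Sigma^*$.
\item $\Len$ consists of the regular languages in which membership depends only on the length.
\item $\LI$ consists of the regular \emph{left ideals}, that is, regular languages $L$ with $\Sigma^*L=L$.
\item $\BLI$ consists of the visibly pushdown left ideals that have bounded normal forms.
\end{itemize}
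Angle brackets denote Boolean closure. A \emph{quasi-polynomial} is a function that is a polynomial on each residue class of some modulus.

\begin{theorem}\label{thm:char}
Let $L\subseteq\Sigma^*$ be a visibly pushdown language. Then $\F_L(n)=O(1)$ if and only if $L\in\langle\ST,\Len\rangle$. Moreover, the following are equivalent, and it is decidable whether they hold:
\begin{enumerate}[label=(\alph*)]
\item $\F_L(n)=o(n)$,
\item $\F_L(n)=O(\log n)$,
\item $\V_L(n)=O(\log n)$,
\item $L$ has bounded normal forms,
\item $L\in\langle\BLI,\Len\rangle$.
\end{enumerate}
If they fail, then $\V_L(n)=\Theta(n)$. If they hold and $L\notin\{\emptyset,\Sigma^*\}$, then $2^{\V_L(n)}$ is eventually a quasi-polynomial, and $\V_L(n)=d\log n+O(1)$ for an integer $d\ge1$.
\end{theorem}

The statement on constant space follows from~\cite{GJL,GHLMS} and is included for completeness. For regular languages the logarithmic class is $\langle\LI,\Len\rangle$~\cite{GHLMS}. The language in Example~\ref{ex:intro}(ii) is a visibly pushdown left ideal, so in (e) some restriction on the left ideals is unavoidable.

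The key to both theorems is a comparison of the two models (Theorem~\ref{thm:compare}). If $L$ is restricted to one residue class of lengths, then a window can be described, as far as the variable-size model is concerned, by just two memory states of a fixed-size algorithm for a larger window size and $O(\log n)$ further bits.

\subsection{Related work}

\subsubsection*{Regular languages}
The trichotomy for regular languages goes back to~\cite{GHL} and the characterizations to~\cite{GHKLM}. The journal article~\cite{GHLMS} also treats randomized algorithms and property testers, which we do not consider. The idea of reducing $\V_L$ to the growth of a formal language, through the residuals of all suffixes, is from~\cite{GHKLM}.

\subsubsection*{Visibly pushdown languages}
The closest earlier result is Ganardi's theorem~\cite{Gan} that $\V_L(n)$ is $O(1)$, $\Theta(\log n)$ or not $o(n)$. His proof combines the growth dichotomy for context-free languages with a new dichotomy for rational functions. Like him, we use the former, and we represent residuals by least configurations, following B\'ar\'any, L\"oding and Serre~\cite{BLS}. We replace the dichotomy for rational functions by a canonical encoding of the $\approx_L$-classes. This gives a new proof of his theorem, and it yields the normal forms and the decision procedure that we need. Update times for visibly pushdown languages are studied in~\cite{GJLS}.

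\subsubsection*{Context-free languages}
Ganardi, Je\.z and Lohrey~\cite{GJL} show that a context-free language with $\F_L(n)\le\log n-\omega(1)$ is regular. They also construct nondeterministic context-free languages of complexity $\Thetainf(n^{1/c})$ and a deterministic one-counter language of complexity $\Thetainf(\log^2 n)$. Our example of complexity $\Theta(\sqrt n\log n)$ (Proposition~\ref{prop:counter}) shows that deterministic one-counter languages do not even have a gap between polylogarithmic and linear space.

\subsection{Outline}
Section~\ref{sec:prelim} contains definitions and the known results that we use. Section~\ref{sec:variable} constructs normal forms. Section~\ref{sec:fixed} compares the two models and is independent of Section~\ref{sec:variable}. Section~\ref{sec:count} counts memory states and proves Theorem~\ref{thm:main}. Section~\ref{sec:char} proves Theorem~\ref{thm:char} and gives the one-counter example.

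\section{Preliminaries}\label{sec:prelim}

\subsection{Words and profiles}

Let $\Sigma$ be a finite nonempty alphabet. The suffix of length $i$ of a word $w$ is $\suf_i(w)$. A language \emph{separates} two words if it contains exactly one of them. The \emph{profile} of $w$ with respect to $L$ is the sequence of residuals
\[
\psi_L(w)=\bigl(\suf_i(w)^{-1}L\bigr)_{0\le i\le|w|},
\]
so $w\approx_Lw'$ means $\psi_L(w)=\psi_L(w')$. Let $\N_L(n)$ be the number of profiles of words of length at most $n$. We have $\N_L(n)\ge n+1$, with equality for $L\in\Len$. If $L$ is a Boolean combination of $L_1,\dots,L_t$, then
\begin{equation}\label{eq:boolean}
\N_L(n)\le \N_{L_1}(n)\cdots\N_{L_t}(n).
\end{equation}

\subsection{The two sliding window models}

We use the definitions of~\cite[Section~2]{GHLMS}. For window size $n$, the window of a stream $x\in\Sigma^*$ is $\suf_n(\Box^nx)$, where $\Box\in\Sigma$ is a fixed padding symbol. The streams whose window lies in $L$ form a regular language, and $2^{\F_L(n)}$ is the number of states of its minimal deterministic automaton.

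In the variable-size model the window is initially empty. A symbol from $\Sigma$ is appended to it, and the additional symbol $\downarrow$ deletes its first symbol, if there is one. Take the minimal deterministic automaton, possibly infinite, for the streams whose window lies in $L$. Then $2^{\V_L(n)}$ is the number of its states that are reached by streams whose window size never exceeds $n$.

For $w,w'\in\Sigma^n$ write $w\equiv_{L,n}w'$ if there are no $0\le i\le n$ and $z\in\Sigma^{n-i}$ such that $L$ separates $\suf_i(w)z$ and $\suf_i(w')z$.

\begin{lemma}\label{lem:nerode}
The number of classes of $\equiv_{L,n}$ is $2^{\F_L(n)}$. If $L\notin\{\emptyset,\Sigma^*\}$, then $2^{\V_L(n)}=\N_L(n)$.
\end{lemma}

\begin{proof}
Every word $w\in\Sigma^n$ occurs as a window. Reading $z\in\Sigma^{n-i}$ turns it into $\suf_i(w)z$, and after more than $n$ symbols the window does not depend on $w$. So the first claim is the Myhill--Nerode theorem. The second claim is~\cite[Theorem~4.1]{GHKLM}; see also~\cite{Gan}.
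\end{proof}

For $L\in\{\emptyset,\Sigma^*\}$ both complexities are $0$. So for every $L$ we have $\F_L(n)\le\V_L(n)=O(n)$, and $\V_L(n)=O(\log n)$ if and only if $\N_L$ is polynomially bounded.

\subsection{Visibly pushdown automata}

The alphabet $\Sigma$ is partitioned into \emph{calls}, \emph{returns} and \emph{internal letters}. A \emph{visibly pushdown automaton (VPA)} $\A$ has a finite set $Q$ of states, an initial state, a set of final states and a finite stack alphabet $\Gamma$. On a call it pushes one symbol, and on an internal letter it leaves the stack alone. In both cases it does not inspect the stack. On a return it reads and pops the top symbol, or notices that the stack is empty. It starts with the empty stack and accepts by final state. VPAs can be determinized~\cite{AM}, and all our VPAs are deterministic and complete. Their languages are the \emph{visibly pushdown languages (VPLs)}.

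A \emph{configuration} is a word $c=\alpha q\in\Gamma^*Q$, with the top of the stack on the right. Its \emph{height} is $|\alpha|$, and $\Lang(c)$ is the language accepted from $c$. A word \emph{separates} $c$ and $c'$ if it lies in exactly one of $\Lang(c)$ and $\Lang(c')$.

Calls and returns in a word are matched like brackets. The remaining ones are the \emph{unmatched returns} and the \emph{pending calls}, and the former precede the latter. A word without unmatched letters is \emph{well-matched}. Let $h(w)$ be the number of pending calls of $w$. This is the height of the configuration that $w$ leads to from the initial one. The pending calls of a suffix of $w$ are the pending calls of $w$ that lie in this suffix.

A well-matched word restores the stack and changes the state by a map $Q\to Q$ that does not depend on the stack. We call this map its \emph{action}. The well-matched words with a given action $f$ form a context-free language $W_f$.

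Every word is uniquely of the form $u_0a_1u_1\cdots a_mu_m$, where the $a_j$ are its unmatched letters and the $u_j$ are well-matched. Its \emph{type} is $(f_0,a_1,f_1,\dots,a_m,f_m)$, where $f_j$ is the action of $u_j$. Words of the same type have the same effect on every configuration. Since there are finitely many actions, each type with $m$ unmatched letters is realized by a word of length $O(m+1)$.

\begin{fact}[\cite{AM}]\label{fact:mso}
Fix the partition of the alphabet. The VPLs are context-free, contain the regular languages and are closed under Boolean operations. They are exactly the languages definable in monadic second-order logic (MSO) on words with the matching relation. All these constructions are effective.
\end{fact}

We often label the positions of a word with symbols from a finite set. If the labelling is MSO-definable, then by Fact~\ref{fact:mso} the labelled words form a VPL. So every homomorphic image of this set is context-free.

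\subsection{Bounded languages and Presburger arithmetic}

For a tuple $\by=(y_1,\dots,y_k)$ of nonempty words and $e\in\Nat^k$ let $\by^e=y_1^{e_1}\cdots y_k^{e_k}$, and let $\by^*=y_1^*\cdots y_k^*$. A language is \emph{bounded} if it is contained in some $\by^*$. Bounded languages have polynomial growth, and their homomorphic images are bounded. A \emph{Presburger set} is a subset of $\Nat^k$ that is first-order definable in $(\Nat,+)$. The \emph{Parikh image} of a language is the set of the letter-count vectors of its words.

\begin{fact}[{\cite[Chapter~5]{Gin}, \cite{BG}}]\label{fact:growth}
It is decidable whether a context-free language is bounded, and if so, a tuple $\by$ witnessing this can be computed. An unbounded context-free language has $2^{\Omega(n)}$ words of length at most $n$, for all large $n$.
\end{fact}

\begin{fact}[\cite{Par,BL,GMM}]\label{fact:parikh}
The Parikh image of a context-free language $C$ is effectively a Presburger set. One can compute a tuple $\mathbf{x}$ such that $C\cap\mathbf{x}^*$ has the same Parikh image as $C$.
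\end{fact}

\begin{fact}[\cite{Woo}]\label{fact:woods}
Let $S\subseteq\Nat\times\Nat^k$ be a Presburger set such that $S_n=\{e\mid(n,e)\in S\}$ is finite for every $n$. Then for large $n$ the number $|S_n|$ is a quasi-polynomial in $n$, which can be computed from a formula for $S$.
\end{fact}

We use Fact~\ref{fact:parikh} in the following form.

\begin{lemma}\label{lem:exponents}
Let $C$ be context-free, let $g_1,\dots,g_t$ be homomorphisms and let $\by_1,\dots,\by_t$ be tuples of nonempty words. Then
\[
E(C)=\{(e_1,\dots,e_t)\mid \exists x\in C\ \forall j\colon g_j(x)=\by_j^{e_j}\}
\]
is effectively a Presburger set, and one can compute a tuple $\mathbf{x}$ with $E(C\cap\mathbf{x}^*)=E(C)$.
\end{lemma}

\begin{proof}
A finite transducer copies its input $x$. Meanwhile it guesses and verifies, for each $j$, a factorization of $g_j(x)$ according to $\by_j^*$. Whenever it completes a copy of the $l$-th word of $\by_j$, it outputs a fresh letter $\#_{j,l}$. The image $C'$ of $C$ is context-free, and $E(C)$ is the projection of its Parikh image to the fresh letters. Apply Fact~\ref{fact:parikh} to $C'$, and erase the fresh letters from the resulting tuple.
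\end{proof}

\section{Normal forms in the variable-size model}\label{sec:variable}

In this section we fix a VPA $\A$ with language $L$ and prove the following theorem.

\begin{theorem}\label{thm:variable}
Either $L$ has bounded normal forms, or $\log\N_L(n)=\Theta(n)$. One can decide which case holds, and in the first case compute suitable words $y_1,\dots,y_k$.
\end{theorem}

The two cases exclude each other, because normal forms in $y_1^*\cdots y_k^*$ give $\N_L(n)\le(n+1)^k$. We will encode the profile of $w$ by two words. The first describes the \emph{set} of residuals in the profile. The second describes the order in which they occur. Both are MSO-definable in $w$, and both depend only on the profile.

\subsection{Automatic relations}

We read a tuple of words in parallel by aligning the words at their right ends and padding them on the left. A relation on words is \emph{automatic} if a finite automaton recognizes it in this encoding. Automatic relations are effectively closed under first-order definitions~\cite{KN}. The length-lexicographic order is automatic, and ``least'' always refers to this order. The next lemma is essentially from~\cite{BLS}.

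\begin{lemma}\label{lem:automatic}
The relation $\Lang(c)=\Lang(c')$ on configurations is effectively automatic. The words that consist of an encoded pair $(c,c')$ followed by a word separating $c$ and $c'$ form a context-free language.
\end{lemma}

\begin{proof}
On a common input, the runs from $c$ and $c'$ push and pop at the same time. So one pushdown automaton with a stack of pairs simulates both runs, where a padding symbol stands for an empty stack. This proves the second claim. Moreover, $\Lang(c)\ne\Lang(c')$ if and only if this automaton can reach a pair of states of which exactly one is final. The configurations of a pushdown system from which a given set of states is reachable form an effectively regular set~\cite{BEM}.
\end{proof}

Append to $w$ a new internal letter $\emk$. Each suffix $\suf_i(w)$, including the empty one, then corresponds to a position of $w\emk$, namely the first position of $\suf_i(w)\emk$. The \emph{spine} of $w\emk$ consists of the pending calls and the last position. It is MSO-definable.

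A word of length at most $h(w)+1$ can be written on the spine, aligned to the right. Using set variables, an MSO formula on $w\emk$ can therefore quantify over such words and evaluate automatic relations on them. It can also say that such a word is the configuration reached on a given suffix of $w$. For this it guesses the states and pushed symbols of the run and checks them with the matching relation.

\subsection{The set of residuals}

Let $\mathcal{S}(w)$ be the set of residuals of the suffixes of $w$. Write $w=u_0a_1u_1\cdots a_hu_h$, where $a_1,\dots,a_h$ are the pending calls. For $j\ge1$ the word $u_j$ is well-matched; let $f_j$ be its action. For $j\ge0$ let $S_j\subseteq Q$ be the set of states reached from the initial configuration on the suffixes of $u_j$. These suffixes have no pending calls, so they leave the stack empty. The \emph{summary} of $w$ is the word
\[
\sigma(w)=S_0\,(a_1,f_1,S_1)\cdots(a_h,f_h,S_h).
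\]
Written on the spine, it is MSO-definable.

The words $u_j$ and the calls $a_j$ can be chosen independently of each other. Hence the set of all summaries is $A_0A^*$ for computable finite alphabets $A_0$ and $A$. For the same reason, a summary of length $m$ is the summary of a word of length $O(m)$.

The configurations reached on the suffixes of $w$ are obtained as follows: choose $j$ and $p\in S_j$, start in $p$ with the empty stack, and apply $a_{j+1},f_{j+1},\dots,a_h,f_h$. This is an automatic relation between summaries and configurations. So $\mathcal{S}(w)$ depends only on $\sigma(w)$, and by Lemma~\ref{lem:automatic} the relation ``two summaries give the same set of residuals'' is automatic.

Let $\hat\sigma(w)$ be the least summary that gives the set $\mathcal{S}(w)$, and let $Z=\hat\sigma(\Sigma^*)$. Since $|\hat\sigma(w)|\le h(w)+1$, we have shown:

\begin{lemma}\label{lem:set}
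We have $\hat\sigma(w)=\hat\sigma(w')$ if and only if $\mathcal{S}(w)=\mathcal{S}(w')$. The word $\hat\sigma(w)$, written on the spine of $w\emk$, is MSO-definable. The language $Z$ is effectively regular, and every word in $Z$ of length $m$ equals $\hat\sigma(w)$ for some $w$ of length $O(m)$.
\end{lemma}

\subsection{The rank word}

We order residuals linearly by comparing the least configurations that accept them. For a word $w$ and $0\le i\le|w|$ put
\[
R_i=\suf_i(w)^{-1}L\qquad\text{and}\qquad T_i=\{R_j\mid i\le j\le|w|\}.
\]
The \emph{rank} of $i$ is the number of elements of $T_i$ that are smaller than $R_i$. The set $T_i$ may be large, but the rank is bounded.

\begin{lemma}\label{lem:rank}
Every rank is at most $|Q|^{|Q|+1}$.
\end{lemma}

\begin{proof}
Let $D=h(\suf_i(w))$. Then $R_i$ is accepted from a configuration of height $D$, so every smaller residual is accepted from a configuration of height at most $D$. We count the residuals $R_j$ with $j\ge i$ that have this property.

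Let $v$ be the shortest suffix of $w$ with $D$ pending calls. It has no unmatched returns and is a suffix of $\suf_j(w)$. Let $\alpha p$ be the configuration of the run on $\suf_j(w)$ just before $v$. The run ends in $\alpha\beta_pq_p$, where $|\beta_p|=D$ and $\beta_pq_p$ depends only on $p$ and $v$. By assumption $R_j=\Lang(\alpha\beta_pq_p)=\Lang(c)$ for some $c$ of height at most $D$.

Call a word a \emph{descent} if it has exactly $D$ unmatched returns and ends with the last of them. For $D=0$ the only descent is $\eps$. A descent leads from $\alpha\beta_pq_p$ to $\alpha g$, for a state $g$ that does not depend on $\alpha$. It leads from $c$ to a configuration $g'\in Q$ with empty stack. Hence $\Lang(\alpha g)=\Lang(g')$. So there is a map $\theta\colon Q\to Q$ with $\Lang(\alpha g)=\Lang(\theta(g))$ for every state $g$ that is reached by a descent.

The pair $(p,\theta)$ determines $R_j$. Indeed, if a word has fewer than $D$ unmatched returns, then its acceptance from $\alpha\beta_pq_p$ does not depend on $\alpha$. Every other word has the form $zz'$ with $z$ a descent. If $z$ leads from $\beta_pq_p$ to $g$, then $zz'\in R_j$ if and only if $z'\in\Lang(\theta(g))$. There are $|Q|^{|Q|+1}$ pairs $(p,\theta)$.
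\end{proof}

Label the position of $w\emk$ that corresponds to $\suf_i(w)$ with the rank of $i$ and with a bit telling whether $R_i\in T_{i+1}$, where $T_{|w|+1}=\emptyset$. The sequence of these labels is the \emph{rank word} $\rho(w)$. By Lemma~\ref{lem:rank} it is a word over a fixed finite alphabet.

\begin{lemma}\label{lem:code}
The labelling $\rho$ is MSO-definable. Moreover, $w\approx_Lw'$ if and only if $\rho(w)=\rho(w')$ and $\hat\sigma(w)=\hat\sigma(w')$.
\end{lemma}

\begin{proof}
The least configuration accepting $R_i$ has height at most $h(w)$, so it fits on the spine. By Lemma~\ref{lem:automatic}, the conditions $R_i=R_j$ and $R_j<R_i$ are MSO-definable relations between positions. Since ranks are bounded, each label is MSO-definable.

The profile clearly determines $\rho(w)$ and $\mathcal{S}(w)$, and hence $\hat\sigma(w)$. Conversely, $\hat\sigma(w)$ determines $T_0=\mathcal{S}(w)$. Given $T_i$, the rank of $i$ determines $R_i$, and the bit tells whether $T_{i+1}$ is $T_i$ or $T_i\setminus\{R_i\}$. By induction we recover the profile.
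\end{proof}

\subsection{Proof of Theorem~\ref{thm:variable}}

Let $C$ be the set of all words $w\emk$, labelled with $\rho(w)$ and with $\hat\sigma(w)$ on the spine. By Lemmas~\ref{lem:set} and~\ref{lem:code}, $C$ is effectively context-free. Let $g_1$ and $g_2$ be the homomorphisms that read off $\rho(w)$ and $\hat\sigma(w)$. By Fact~\ref{fact:growth} we can decide whether $g_1(C)=\rho(\Sigma^*)$ and $g_2(C)=Z$ are bounded.

Suppose that one of them is unbounded. It then has $2^{\Omega(m)}$ words of length at most $m$. Each of these comes from a word $w$ of length $O(m)$, because $|\rho(w)|=|w|+1$ and by Lemma~\ref{lem:set}. By Lemma~\ref{lem:code}, these words $w$ have pairwise distinct profiles. As $\N_L$ is monotone, $\log\N_L(n)=\Theta(n)$.

Now suppose that $g_1(C)\subseteq\by_1^*$ and $g_2(C)\subseteq\by_2^*$. Lemma~\ref{lem:exponents} gives a tuple $\mathbf{x}$ with $E(C\cap\mathbf{x}^*)=E(C)$. So for every $w$ there is a word $w'$ whose labelled version lies in $\mathbf{x}^*$ and which satisfies $\rho(w')=\rho(w)$ and $\hat\sigma(w')=\hat\sigma(w)$. By Lemma~\ref{lem:code} we have $w'\approx_Lw$. Erasing the labels and $\emk$ from $\mathbf{x}$, and dropping empty words, gives the required words $y_1,\dots,y_k$. \qed

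\section{Comparing the two models}\label{sec:fixed}

Again fix a VPA $\A$ with state set $Q$ and language $L$. Choose $K>|Q|^2$ such that $K$ is a constant of the context-free pumping lemma for each of the finitely many languages $W_f$. Put
\[
P=(K^2)!\qquad\text{and}\qquad L_r=\{w\in L\mid |w|\equiv r \pmod P\}\quad(0\le r<P).
\]
Each $L_r$ is a VPL, and $\F_{L_r}(m)=\F_L(m)$ for $m\equiv r\pmod P$.

\begin{theorem}\label{thm:compare}
There is a constant $C$ such that for all $r$, all $n$ and all $m\ge C(n+1)$ with $m\equiv r\pmod P$,
\[
\log\N_{L_r}(n)\le 2\,\F_L(m)+2\log(n+1)+O(1).
\]
\end{theorem}

The idea is as follows. Suppose that the algorithm for window size $m$ does not distinguish two words of equal length. They may still have different residuals, because words of the wrong length may separate them. We show that their residuals with respect to $L_r$ become equal as soon as we append a word that can be pumped. We then show that every long window can be cut in two places so that, up to a bounded number of exceptions, each suffix has a pumpable part after one of the cuts.

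\subsection{The lengths of separating words}

The first two lemmas hold for every VPA with state set $Q$ and every $K>|Q|^2$.

\begin{lemma}\label{lem:loop}
Let $c,c'$ be configurations of height at most $H$. Let $x$ be a word that separates them and has at least $K$ pending calls or at least $H+K$ unmatched returns. Then $x=x_1vx_2$ such that $x_1v^tx_2$ separates $c$ and $c'$ for all $t\ge0$. Here $v$ consists of $l$ unmatched letters of $x$ and $l$ well-matched words, for some $1\le l<K$.
\end{lemma}

\begin{proof}
Consider the pair of runs on $x$ from $c$ and $c'$. In the first case, look at the positions just before the first $K$ pending calls. Two of them carry the same pair of states. Let $v$ be the factor between them. Neither $v$ nor $x_2$ has an unmatched return, so their effect on the states does not depend on the stacks. Thus $v$ can be deleted or repeated.

In the second case, look at the positions just after the unmatched returns number $H+1,\dots,H+K$. There both stacks are empty. So two of these positions carry the same pair of configurations, and we let $v$ be the factor between them.
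\end{proof}

\begin{lemma}\label{lem:short}
If two configurations of height at most $H$ accept different languages, then a word of length $O(H+1)$ separates them.
\end{lemma}

\begin{proof}
Take a separating word with the fewest unmatched letters. By Lemma~\ref{lem:loop} with $t=0$, it has fewer than $H+2K$ of them. Replace it by a word of the same type and of length $O(H+1)$.
\end{proof}

We call a word $y$ \emph{loose for height $H$} if one of the following holds:
\begin{enumerate}[label=(L\arabic*)]
\item $y$ has a well-matched factor of length at least $K$,
\item $y$ has at least $2K$ pending calls,
\item $y$ has at least $H+K$ unmatched returns.
\end{enumerate}

\begin{lemma}\label{lem:pump}
Let $c,c'$ be configurations of $\A$ of height at most $H$, and let $y$ be loose for height $H$. If $yz$ separates $c$ and $c'$, then for every $t\ge0$ some word of length $|yz|+tP$ separates them.
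\end{lemma}

\begin{proof}
Suppose that $yz$ has a well-matched factor of length at least $K$, with action $f$. By the pumping lemma for $W_f$, we can lengthen this factor by any multiple of some $p$ with $1\le p\le K$, without changing its action. The claim follows since $p$ divides $P$.

Otherwise all well-matched factors of $yz$ are shorter than $K$, and $y$ satisfies (L2) or (L3). In case (L2), fewer than $K$ pending calls of $y$ are matched in $z$, since otherwise the outermost of them would start a well-matched factor of length at least $2K$. So $yz$ has at least $K$ pending calls. In case (L3), $yz$ has at least $H+K$ unmatched returns. In both cases Lemma~\ref{lem:loop} gives a factor $v$ that can be repeated. Since $1\le|v|\le K^2$, its length divides $P$.
\end{proof}

\begin{lemma}\label{lem:merge}
There is a constant $C$ with the following property. Let $m\ge C(n+1)$ and $m\equiv r\pmod P$. Let $u,u'$ be words of equal length with $h(u),h(u')\le H$. Let $y$ be loose for height $H$, with $|uy|\le n$. If there is no $z\in\Sigma^{m-|u|}$ such that $L$ separates $uz$ and $u'z$, then
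\[
(uy)^{-1}L_r=(u'y)^{-1}L_r.
\]
\end{lemma}

\begin{proof}
Suppose that the residuals differ. Apply Lemma~\ref{lem:short} to a VPA for $L_r$. It gives a word $z$ of length at most $C_0(n+1)$ such that $L_r$ separates $uyz$ and $u'yz$. Here $C_0$ depends only on $\A$, since there are finitely many $r$. Then $L$ separates these two words, and $|uyz|\equiv r\equiv m\pmod P$. With $C=C_0+1$ we also have $|uyz|\le m$.

So $yz$ separates the configurations of $\A$ reached on $u$ and $u'$. By Lemma~\ref{lem:pump}, some word of length exactly $m-|u|$ separates them. This contradicts the assumption.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:compare}}

Take $C$ from Lemma~\ref{lem:merge}. Let $\Pm$ be the minimal automaton for $L$ and window size $m$, and let $\Pm(x)$ be its state after the stream $x$. We use $\Pm$ only through the following property. If $\Pm(x)=\Pm(x')$ and $u,u'$ are suffixes of $x,x'$ of the same length $i\le m$, then
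\begin{equation}\label{eq:state}
uz\in L\iff u'z\in L\qquad\text{for all }z\in\Sigma^{m-i}.
\end{equation}
This holds because $uz$ and $u'z$ are the windows of the streams $xz$ and $x'z$.

Words shorter than $4K^2$ contribute $O(1)$ profiles. So let $4K^2\le|w|\le n$, and write
\[
w=x_1x_2y,\qquad |y|=4K^2,
\]
where $x_2$ is the shortest suffix of $x_1x_2$ with $K$ pending calls. If $x_1x_2$ has fewer than $K$ pending calls, let $x_1=\eps$. In either case $h(x_2)\le K$. If $x_1\neq\eps$, then $x_2$ starts with a pending call and has exactly $K$ unmatched letters, all of them calls.

\medskip\noindent\emph{Claim 1: $y$ is loose for height $K$.}
Otherwise $y$ has at most $4K-2$ unmatched letters, and all its well-matched factors are shorter than $K$. Then $|y|\le(4K-2)+(4K-1)(K-1)<4K^2$, a contradiction.

\medskip\noindent\emph{Claim 2: if $x_1\ne\eps$, then $x_2y$ is loose for every height.}
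If $y$ satisfies (L1) or (L2), then so does $x_2y$. Otherwise, by Claim~1, $y$ has at least $2K$ unmatched returns. These match all $K$ pending calls of $x_2$. So $x_2y$ has a well-matched prefix of length at least $2K$ and satisfies (L1).

\medskip
The \emph{record} of $w$ consists of
\[
|x_1|,\quad |x_2|,\quad y,\quad \Pm(x_1),\quad \Pm(x_1x_2),\quad\text{and, if $x_1\ne\eps$, the type of $x_2$.}
\]
There are $O\bigl((n+1)^2\,2^{2\F_L(m)}\bigr)$ records. It remains to show that two words $w=x_1x_2y$ and $w'=x_1'x_2'y$ with the same record have the same profile with respect to $L_r$. They have the same length. Consider a suffix of $w$ and the suffix of $w'$ of the same length.

\medskip\noindent\emph{Case 1: both are suffixes of $y$.} Then they are equal.

\medskip\noindent\emph{Case 2: they are $uy$ and $u'y$ for suffixes $u$ of $x_2$ and $u'$ of $x_2'$.}
Then $h(u),h(u')\le K$, and \eqref{eq:state} holds because $\Pm(x_1x_2)=\Pm(x_1'x_2')$. By Claim~1 and Lemma~\ref{lem:merge} we get $(uy)^{-1}L_r=(u'y)^{-1}L_r$.

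\medskip\noindent\emph{Case 3: they are $ux_2y$ and $u'x_2'y$ for nonempty suffixes $u$ of $x_1$ and $u'$ of $x_1'$.}
Now \eqref{eq:state} holds because $\Pm(x_1)=\Pm(x_1')$. By Claim~2 we can apply Lemma~\ref{lem:merge} with $H=n$ and the loose word $x_2y$. This gives the first equality in
\[
(ux_2y)^{-1}L_r=(u'x_2y)^{-1}L_r=(u'x_2'y)^{-1}L_r.
\]
The second holds because $x_2$ and $x_2'$ have the same type and the same length. \qed

\section{Counting memory states}\label{sec:count}

\subsection{Languages with bounded normal forms}

A normal form $\by^e$ is described by the vector $e$. We show that the equivalences of both models are Presburger-definable on these vectors.

\begin{lemma}\label{lem:sep}
Let $L$ be a VPL and let $\by$ be a tuple of nonempty words. Let $\Sep(e,e',i,\ell)$ state that $i\le\min(|\by^e|,|\by^{e'}|)$ and that $L$ separates $\suf_i(\by^e)z$ and $\suf_i(\by^{e'})z$ for some $z\in\Sigma^\ell$. Then $\Sep$ is effectively Presburger-definable.
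\end{lemma}

\begin{proof}
Fix a VPA for $L$. Consider the words $w\emk$ with $w\in\by^*$ in which the positions of one suffix of $w$ are marked and the configuration reached on this suffix is written on the spine. They form a context-free language $C_1$. Each $w$ contributes $|w|+1$ words, so $C_1$ has polynomial growth and is bounded by Fact~\ref{fact:growth}. The configurations that occur form a homomorphic image of $C_1$. Hence they lie in $\bs^*$ for a computable tuple $\bs$.

Apply Lemma~\ref{lem:exponents} to $C_1$ and the three homomorphisms that return $w$, the length of the marked suffix in unary, and the configuration. It shows that
\[
E_1=\{(e,i,f)\mid i\le|\by^e|\text{ and the run on }\suf_i(\by^e)\text{ ends in the configuration }\bs^f\}
\]
is a Presburger set. Next apply Lemma~\ref{lem:exponents} to the context-free language of Lemma~\ref{lem:automatic} and the homomorphisms that return $c$, $c'$ and the length of the separating word in unary. It shows that
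\[
E_2=\{(f,f',\ell)\mid \bs^f\text{ and }\bs^{f'}\text{ are configurations separated by a word of length }\ell\}
\]
is a Presburger set. Now $\Sep(e,e',i,\ell)$ holds if and only if there are $f,f'$ with $(e,i,f)\in E_1$, $(e',i,f')\in E_1$ and $(f,f',\ell)\in E_2$.
\end{proof}

\begin{proposition}\label{prop:quasi}
If a VPL $L$ has bounded normal forms, then $2^{\F_L(n)}$ and $\N_L(n)$ are computable quasi-polynomials for large $n$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:variable} we can compute $\by$ such that every $\approx_L$-class meets $\by^*$. On $\Sigma^n$ the relation $\approx_L$ refines $\equiv_{L,n}$, so every $\equiv_{L,n}$-class meets $\by^*$ too. The length $|\by^e|$ is a linear form in $e$ with positive coefficients. If $|\by^e|=|\by^{e'}|=n$, then
\begin{align*}
\by^e\equiv_{L,n}\by^{e'}&\iff\neg\exists i\le n\colon\Sep(e,e',i,n-i),\\
\by^e\approx_L\by^{e'}&\iff\neg\exists i\,\exists\ell\colon\Sep(e,e',i,\ell).
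\end{align*}
Represent each class by its lexicographically least exponent vector. By Lemma~\ref{lem:sep}, the pairs $(n,e)$ such that $e$ represents a class of $\equiv_{L,n}$ form a Presburger set. So do the pairs $(n,e)$ such that $|\by^e|\le n$ and $e$ represents a class of $\approx_L$. The claim follows from Lemma~\ref{lem:nerode} and Fact~\ref{fact:woods}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Compute $P$ and the languages $L_r$ as in Section~\ref{sec:fixed}, and apply Theorem~\ref{thm:variable} to each $L_r$.

If $L_r$ does not have bounded normal forms, then $\log\N_{L_r}(n)=\Omega(n)$. For large $m\equiv r\pmod P$, Theorem~\ref{thm:compare} with $n=\lfloor m/C\rfloor-1$ gives
\begin{equation}\label{eq:linear}
\F_L(m)\ge\tfrac12\log\N_{L_r}(n)-\log(n+1)-O(1)=\Omega(m).
\end{equation}
So case (i) holds on this residue class.

If $L_r$ has bounded normal forms, then by Proposition~\ref{prop:quasi} the function $2^{\F_L(m)}=2^{\F_{L_r}(m)}$ is a computable quasi-polynomial for large $m\equiv r\pmod P$. Replace $P$ by a common multiple of $P$ and the moduli of these quasi-polynomials. Then case (ii) holds on all the remaining residue classes. Each polynomial $p_r$ is nonzero, since there is always at least one memory state. \qed

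\subsection{The linear case for regular languages}

For regular languages a direct argument also gives the leading term in case (i).

\begin{proposition}\label{prop:regular}
For every regular language $L$ there are $P\ge1$, algebraic numbers $\lambda_r\ge1$ and integers $d_r\ge0$ such that $\F_L(n)=n\log\lambda_r+d_r\log n+O(1)$ for $n\equiv r\pmod P$.
\end{proposition}

\begin{proof}
Take a deterministic finite automaton for $L$. Write $p\sim_jq$ if the states $p$ and $q$ accept the same words of length $j$. We have $p\sim_{j+1}q$ if and only if the successors of $p$ and $q$ under each letter are $\sim_j$-equivalent. So $\sim_j$ determines $\sim_{j+1}$, and the sequence of these relations is ultimately periodic.

For $w\in\Sigma^n$, label the position of $w\emk$ that is preceded by $j$ letters with the $\sim_j$-class of the state reached on $\suf_{n-j}(w)$. Two words of length $n$ get the same labels if and only if they are $\equiv_{L,n}$-equivalent. The labelling is MSO-definable without a matching relation. Hence the label sequences form a regular language, which has exactly $2^{\F_L(n)}$ words of length $n+1$.

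On each residue class of some modulus, the counting function of a regular language is either eventually zero or of the form $\Theta(n^d\lambda^n)$, with an integer $d\ge0$ and an algebraic number $\lambda\ge1$~\cite[Theorem~V.3]{FS}. Here it is never zero.
\end{proof}

\section{Characterization of the space classes}\label{sec:char}

\subsection{Reduction to left ideals}

\begin{lemma}\label{lem:ideals}
Every VPL $L$ with bounded normal forms belongs to $\langle\BLI,\Len\rangle$.
\end{lemma}

\begin{proof}
Let $\chi_i(w)=1$ if $\suf_i(w)\in L$, and let $\chi_i(w)=0$ otherwise. The word $\chi_{|w|}(w)\cdots\chi_0(w)$ is an MSO-definable labelling of $w\emk$, and it is determined by the profile of $w$. So these words form a context-free language of polynomial growth. By Fact~\ref{fact:growth} it is contained in some $s_1^*\cdots s_k^*$ with nonempty words $s_j$.

Let $p=|s_1|\cdots|s_k|$, and put $\chi_i(w)=0$ for $i<0$. Call $0\le i\le|w|$ a \emph{change} of $w$ if $\chi_i(w)\ne\chi_{i-p}(w)$. Within a power of $s_j$, bits at distance $p$ are equal. So every word has at most $kp$ changes.

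For $0\le r<p$ and $j\ge1$, let $I_{r,j}$ be the set of words with at least $j$ changes $i\equiv r\pmod p$. This is an MSO-definable left ideal, and it is empty for $j>kp$. A word of length congruent to $r$ lies in $L$ if and only if it has an odd number of changes $i\equiv r\pmod p$. Hence $L$ is a Boolean combination of regular length languages and finitely many of the $I_{r,j}$.

Finally, whether $uz\in I_{r,j}$ depends only on which suffixes of $uz$ lie in $L$. This is determined by $z$ and $\psi_L(u)$. So $\approx_L$ refines $\approx_{I_{r,j}}$, and the normal forms for $L$ also serve for $I_{r,j}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:char}}

A context-free language with $\F_L(n)=O(1)$ is regular~\cite{GJL}. A regular language satisfies $\F_L(n)=O(1)$ if and only if it lies in $\langle\ST,\Len\rangle$~\cite[Section~3.7]{GHLMS}. This proves the first statement.

The implication (d)$\Rightarrow$(e) is Lemma~\ref{lem:ideals}. Every language in $\BLI\cup\Len$ has polynomially many profiles, so \eqref{eq:boolean} gives (e)$\Rightarrow$(c). The implications (c)$\Rightarrow$(b)$\Rightarrow$(a) are clear. Assume (a). By \eqref{eq:linear}, each of the languages $L_r$ from Section~\ref{sec:fixed} has bounded normal forms. Since $L$ is their union, $\N_L$ is polynomially bounded by \eqref{eq:boolean}, and Theorem~\ref{thm:variable} gives (d).

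By Theorem~\ref{thm:variable} and Lemma~\ref{lem:nerode}, condition (d) is decidable, and its failure implies $\V_L(n)=\Theta(n)$. If it holds and $L\notin\{\emptyset,\Sigma^*\}$, then $2^{\V_L(n)}=\N_L(n)$ is eventually a quasi-polynomial by Proposition~\ref{prop:quasi}. As $\N_L$ is monotone, all its constituent polynomials have the same degree $d$. Since $\N_L(n)\ge n+1$, we have $d\ge1$. \qed

\subsection{Deterministic one-counter languages}

The theorems depend on the input letter determining the stack operation. Let $|v|_a$ be the number of $a$'s in $v$, and consider
\[
L=\{ab^kav\mid k\ge0,\ v\in\{a,b\}^*,\ |v|_a\le k\}.
\]
A deterministic one-counter automaton accepts $L$ in real time. It counts up on the first block of $b$'s and counts down on the $a$'s of $v$.

\begin{proposition}\label{prop:counter}
This language satisfies $\F_L(n)=\Theta(\sqrt n\log n)$ and $\V_L(n)=\Theta(\sqrt n\log n)$.
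\end{proposition}

\begin{proof}
Let $|w|\le n$. A suffix of $w$ with nonempty residual is empty, or is the suffix of the form $ab^k$, or has the form $ab^kav$ with $|v|_a\le k$. The $j$-th shortest suffix of the last kind has $k\ge|v|_a\ge j-1$, and the blocks $b^k$ of these suffixes are disjoint. So there are $O(\sqrt n)$ of them. Each is described by its length and by the number $k-|v|_a$, which determines its residual. Hence $\log\N_L(n)=O(\sqrt n\log n)$.

For the lower bound let $n\ge4$ and $m=\lfloor\sqrt n/2\rfloor$. Take the words $ab^{k_1}ab^{k_2}\cdots ab^{k_m}a$ with $m\le k_j\le2m$, and pad them with $b$'s on the left to length $n$. For any two of these $(m+1)^m$ windows there is a position, other than the last, where one has $a$ and the other has $b$. Extend the two suffixes that start there by $b$'s to length $n$. The first resulting word lies in $L$ and the second does not. By Lemma~\ref{lem:nerode}, $\F_L(n)\ge m\log(m+1)$.
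\end{proof}

\section{Conclusion and future work}

We have classified the deterministic sliding window complexity of all visibly pushdown languages, effectively and for all large window sizes. Several questions remain.
\begin{itemize}
\item In the linear case we determine the leading constant only for regular languages. Does $\F_L(n)/n$ converge on each residue class of some modulus for every visibly pushdown language?
\item The class $\BLI$ is decidable, but it is defined through normal forms. We do not have a purely syntactic set of generators for the logarithmic class, such as $\LI$ provides in the regular case.
\item We have not analyzed the complexity of the decision procedures.
\item Regular languages fall into four randomized space classes~\cite{GHLMS}. For visibly pushdown languages we expect more, since the Dyck language with two kinds of brackets has one-pass randomized streaming complexity $\sqrt n$ up to logarithmic factors~\cite{MMN}.
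\end{itemize}

\end{document}
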